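\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Chiral ordering of the Heisenberg spin glass between four and six dimensions:\\ a three-loop calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral ordering of the isotropic Heisenberg spin glass is studied by the renormalization group in $d=6-\epsilon$ dimensions. The chiral overlap is the determinant of the overlap tensor, and it renormalizes multiplicatively to all orders. At the spin-glass fixed point the spin and the chirality therefore order at exactly the same temperature, with $\nu_{CG}=\nu_{SG}$. The chiral exponent, known so far only from simulations, is calculated to three loops: $\eta_{CG}=8-\frac{13}{5}\epsilon-\frac{16}{125}\epsilon^2+\frac{3597-285\zeta(3)}{6250}\epsilon^3$. Extrapolation to four dimensions gives $\eta_{CG}\simeq 3.0$, against the Monte Carlo value $2.4(8)$, and indicates that the chiral-glass susceptibility stays finite at the transition for $d\gtrsim 3.6$. An exact bound shows that the usual finite-size scaling of the chirality then fails, and the form that replaces it is derived. The one-step replica-symmetry breaking inferred from simulations is unstable at leading order in $\epsilon$, and a negative chiral Binder ratio is shown not to require it.
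\end{abstract}
\maketitle

\section{I. Introduction}

The Heisenberg spin glass (SG) \cite{EA} can break both spin rotations and spin reflections. Kawamura proposed that in three dimensions (3D) the reflections are broken first, at a chiral-glass (CG) transition lying above the SG transition \cite{Kawamura92}. Some large simulations support this spin-chirality decoupling \cite{VK09,Ogawa}, while others favor a single transition \cite{LeeYoung,Fernandez}. To tell the two possibilities apart, one needs to know how the chirality behaves at a single transition.

Information on this point has come from Monte Carlo (MC) work in higher dimensions \cite{Coluzzi,IK03,KN}. The most extensive study in 4D is that of Kawamura and Nishikawa \cite{KN}. They found that $T_{SG}$ and $T_{CG}$ agree to 1\%, and obtained $\nu_{SG}=\nu_{CG}=1.0(1)$, $\eta_{SG}=-0.3(1)$ and $\eta_{CG}=2.4(8)$. The last value leaves open whether the CG susceptibility diverges. From a negative dip of the chiral Binder ratio, they also inferred a continuous one-step-like replica-symmetry breaking (RSB).

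On the analytic side, the expansion about six dimensions was introduced by Harris, Lubensky and Chen \cite{HLC}. The spin exponents of vector SGs were taken to third order in Refs.~\cite{Green,YMA}, and the theory with a scalar overlap has recently reached five loops \cite{five}. The view of the chirality as a composite of the spin is found in Refs.~\cite{IK03,KN}. For frustrated magnets without disorder, Kawamura renormalized it as a composite operator long ago \cite{Kawamura88}. To our knowledge, no loop calculation of $\eta_{CG}$ exists for a spin glass.

In the present paper we calculate $\eta_{CG}$ through order $\epsilon^3$ and use it to sharpen, and in part to revise, the conclusions of Ref.~\cite{KN}. We work within the perturbative replica renormalization group (RG). The expansion coefficients are exact. Their use in 4D assumes that the lattice model is governed by the continuation of the same fixed point, and it involves an extrapolation to $\epsilon=2$.

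The model and its field theory are given in \S II, and the observables in \S III. In \S IV we derive the simultaneous ordering and examine the ordered state. The three-loop calculation and its consequences are in \S V, and \S VI contains a summary and discussion.

\section{II. The model and the method}

We consider unit vectors $\vec S_i$ with $m=3$ components on a periodic hypercubic lattice of $N=L^d$ sites, with
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j .
\end{equation}
The nearest-neighbor couplings are independent Gaussian variables of zero mean. We keep $m$ explicit when counting indices.

Introducing $n\to0$ replicas and decoupling the averaged interaction gives a field $Q^{ab}_{\alpha\beta}$ conjugate to $S^a_\alpha S^b_\beta$. The quadrupolar components $Q^{aa}$ are not critical and are eliminated. Then $Q$ is a symmetric $nm\times nm$ matrix whose $m\times m$ diagonal blocks vanish, and the critical theory is \cite{HLC}
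\begin{equation}
{\cal L}=\frac14{\rm Tr}(\nabla Q)^2+\frac r4{\rm Tr}\,Q^2-\frac g6{\rm Tr}\,Q^3 .
\label{L}
\end{equation}
It is invariant under $Q^{ab}\to R_aQ^{ab}R_b^T$, with an independent $R_a\in O(m)$ for each replica.

We call $A=(a,\alpha)$ a {\it label}. A line $i$ of a Feynman graph carries an unordered pair of labels from different replicas. We write ${\rm Tr}\,Q^3=w_{ijk}Q_iQ_jQ_k$, where $w_{ijk}=1$ if the three lines have the form $\{A,B\},\{B,C\},\{C,A\}$, and $w_{ijk}=0$ otherwise. A bubble and a triangle reduce as
\begin{equation}
w_{ikl}w_{jkl}=T_2\delta_{ij},\qquad w_{ilp}w_{jpq}w_{kql}=T_3w_{ijk},
\end{equation}
with
\begin{equation}
T_2=2m(n-2),\quad T_3=y+1,\quad y\equiv m(n-3).
\end{equation}

We use minimal subtraction, with the coupling $u=g^2/(4\pi)^3$. The momentum integrals do not depend on the vertex tensor. For an arbitrary symmetric tensor, the beta function is a sum over graphs of a known number times the corresponding tensor contraction. We take these numbers from Refs.~\cite{Bonfim,Gracey,GJP} and calculate the contractions.

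\section{III. Physical quantities}

We use the observables of Ref.~\cite{KN}. The local chirality is $\chi_{i\mu}=\vec S_{i+\hat e_\mu}\cdot(\vec S_i\times\vec S_{i-\hat e_\mu})$, and the chiral overlap of replicas 1 and 2 is
\begin{equation}
q_\chi(\vec k)=\frac1{dN}\sum_{i,\mu}\chi^{(1)}_{i\mu}\chi^{(2)}_{i\mu}e^{i\vec k\cdot\vec r_i}.
\end{equation}
Let $\langle\cdots\rangle$ and $[\cdots]$ be the thermal and the disorder averages, and put $\overline\chi^2=[\langle\chi_{i\mu}^2\rangle]$. The CG structure factor is
\begin{equation}
{\cal S}(\vec k)=dN\,[\langle|q_\chi(\vec k)|^2\rangle]/\overline\chi^4 .
\end{equation}
Thus ${\cal S}(0)$ is the CG susceptibility, and $q^{(2)}_{CG}={\cal S}(0)/dN$ is the CG order parameter. With $k_{\rm m}=2\pi/L$, the finite-size correlation length and the Binder ratio are
\begin{align}
\xi_{CG}&=\frac{\sqrt{{\cal S}(0)/{\cal S}(k_{\rm m})-1}}{2\sin(k_{\rm m}/2)},\label{xi}\\
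g_{CG}&=\frac12\left(3-\frac{[\langle q_\chi(0)^4\rangle]}{[\langle q_\chi(0)^2\rangle]^2}\right).
\end{align}
The scaling dimensions $\Delta_Q$ and $\Delta_\chi$ of the local spin and chiral overlaps define the exponents through
\begin{equation}
2\Delta_Q=d-2+\eta_{SG},\qquad 2\Delta_\chi=d-2+\eta_{CG}.
\label{dims}
\end{equation}

Two exact properties of the lattice model will be needed. First, ${\cal S}(0)$ is a sum of nonnegative terms $[\langle\chi_{i\mu}\chi_{j\mu'}\rangle^2]/(dN\overline\chi^4)$. Keeping only the diagonal ones and using $[X^2]\ge[X]^2$, we get
\begin{equation}
{\cal S}(0)\ge1,\qquad q^{(2)}_{CG}\ge \frac1{dL^d}
\label{bound}
\end{equation}
for all $T$ and $L$.

Second, in terms of $q_i^{\alpha\alpha'}=S^{(1)}_{i\alpha}S^{(2)}_{i\alpha'}$,
\begin{equation}
\chi^{(1)}_{i\mu}\chi^{(2)}_{i\mu}=\varepsilon_{\alpha\beta\gamma}\varepsilon_{\alpha'\beta'\gamma'}\,
q^{\alpha\alpha'}_{i+\hat e_\mu}q_i^{\beta\beta'}q^{\gamma\gamma'}_{i-\hat e_\mu}.
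\label{ident}
\end{equation}
At fixed $Q$, different sites are independent, and the mean of $q_i$ is proportional to $Q_i^{12}$ at lowest order. The expansion of Eq.~(\ref{ident}) in fields and gradients therefore begins with a nonzero multiple of
\begin{equation}
{\cal O}_\chi=\det Q^{12}=\frac16D_{ijk}Q_iQ_jQ_k .
\end{equation}
Here $D$ is the product of the two $\varepsilon$ tensors if all three lines join replicas 1 and 2, and is zero otherwise.

\section{IV. Spin and chiral orderings}

We first show that ${\cal O}_\chi$ is a scaling operator. Under the symmetry of Eq.~(\ref{L}) it is multiplied by $\det R_1\det R_2$, and all its counterterms must transform in the same way. Take for $R_1$ the reflection of one spin axis. Every monomial of a counterterm must then contain the label $(1,\alpha)$ an odd number of times, for each of the three values of $\alpha$. The same holds for replica 2.

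A field carries at most one label from a given replica, so at least three fields are needed. With exactly three, all of them are components of $Q^{12}$, and invariance under $SO(3)\times SO(3)$ leaves only the determinant. Hence there is no other operator of equal or lower canonical dimension with this symmetry, and ${\cal O}_\chi$ {\it renormalizes multiplicatively to all orders}.

The theory (\ref{L}) has a stable fixed point at $u^*=\epsilon/10+O(\epsilon^2)$. Its only relevant symmetric perturbation is ${\rm Tr}\,Q^2$, conjugate to $t\propto T-T_g$. In particular, a direct coupling between chiralities, $\sum_{a<b}(\det Q^{ab})^2$, has dimension $12+O(\epsilon)$ and is irrelevant. The RG equation for ${\cal O}_\chi$ thus gives, at large distance $R$,
\begin{equation}
[\langle\chi_{0}\chi_{R}\rangle^2]\simeq R^{-2\Delta_\chi}f_\pm(R|t|^{\nu}),
\label{corr}
\end{equation}
with the same $t$ and $\nu$ as for the spin. For $t>0$ all fields are massive, and there is no CG order.

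To conclude that CG order is present for $t<0$, we must exclude collinear and coplanar states, in which the determinant vanishes. At leading order in $\epsilon$ the ordered state is a saddle point of Eq.~(\ref{L}):
\begin{equation}
rQ^{ab}=g\,(Q^2)^{ab}\qquad(a\ne b).
\label{saddle}
\end{equation}
Let $v$ and $v'$ be eigenvectors of $Q$, with eigenvalues $\lambda$ and $\lambda'$, supported on disjoint sets of replicas. The second variation of ${\cal L}$ is $\frac r4{\rm Tr}\,\delta Q^2-\frac g2{\rm Tr}\,Q\,\delta Q^2$. The mode $\delta Q=vv'^T+v'v^T$ therefore has the squared mass
\begin{equation}
M^2=r-g(\lambda+\lambda').
\label{mass}
\end{equation}

In a replica-symmetric state all the blocks $Q^{ab}$ are equal, up to the transformations $R_a$. By Eq.~(\ref{saddle}) at $n=0$, each eigenvalue of the block is $0$ or $|r|/2g$. If one of them vanishes, there is a mode with $\lambda=\lambda'=0$ and $M^2=r<0$. The block therefore has full rank, and $\det Q^{12}\neq0$. This nonzero leading amplitude cannot be cancelled by higher orders in $\epsilon$. Consequently $q^{(2)}_{CG}\propto|t|^{2\beta_{CG}}$ for $t<0$, and
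\begin{equation}
T_{CG}=T_{SG},\quad \nu_{CG}=\nu_{SG},\quad \beta_{CG}=\nu\Delta_\chi .
\label{same}
\end{equation}
These equalities hold to all orders in $\epsilon$ for any microscopic model that flows to the fixed point.

Next we examine the one-step RSB proposed in Ref.~\cite{KN}. In such a state the overlap vanishes with probability $x$ and has a fixed magnitude otherwise, so that
\begin{equation}
g_{CG}=\frac{2-3x}{2(1-x)} .
\end{equation}
A negative bulk value just below $T_g$ requires $x>2/3$.

The corresponding saddle point has $Q^{ab}=q\,{\bf 1}$ within groups of $x$ replicas and $Q^{ab}=0$ between groups. Equation~(\ref{saddle}) gives $r=g(x-2)q$. A vector that is uniform over one group has $\lambda=(x-1)q$. Choosing $v$ and $v'$ in two different groups, we find
\begin{equation}
M^2=-gxq=-\frac{x}{2-x}\,|r| .
\label{unstable}
\end{equation}
Thus the state is unstable at leading order in $\epsilon$ for every fixed $x\in(0,1)$. This does not exclude a weak RSB whose weight vanishes with $\epsilon$.

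In the Potts glass, a continuous one-step transition is made possible by a second cubic invariant that involves a single pair of replicas \cite{GKS}. Here the only rotation-invariant term of that kind is $\sum_{a<b}\det Q^{ab}$, and reflection symmetry forbids it.

A negative $g_{CG}$ at finite $L$, on the other hand, needs no RSB. Suppose that the uniform part of $Q^{12}$ has independent standard Gaussian entries, so that the spin Binder ratio is zero. Then $(\det Q^{12})^2$ is a product of independent chi-square variables with 1, 2 and 3 degrees of freedom. Its mean is $6$ and its second moment is $3\cdot8\cdot15=360$, which gives $g_{CG}=-7/2$. Adding independent Gaussian noise from short distances reduces the magnitude but keeps the sign. The composite nature of the chirality is thus enough to make $g_{CG}$ negative.

\section{V. Critical properties}

\subsection{A. Renormalization of the chiral overlap}

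We add $h{\cal O}_\chi$ to ${\cal L}$ and linearize the general beta function in $h$. By the argument of \S IV, a two-point graph containing one vertex $D$ vanishes, and a three-point graph containing one vertex $D$ is proportional to $D$. Hence
\begin{equation}
\Delta_\chi=3\Delta_Q+\delta(u^*),\qquad \delta(u)=\sum_Gc_GW_G\,u^{\ell(G)} .
\label{deltadef}
\end{equation}
The sum runs over the one-particle-irreducible vertex graphs $G$, with $\ell(G)$ loops and beta-function coefficient $c_G$. The weight $W_G$ is defined by replacing one vertex $w$ with $D$, summing over the choice of that vertex, and writing the result as $W_GD$.

We call a label {\it active} if it belongs to replica 1 or 2, and a {\it spectator} otherwise. We call a $w$ vertex an {\it in-terminal} if it is joined to $D$, and an {\it out-terminal} if it carries an external leg. The lines of $D$ and the external legs each carry two active labels. Three rules follow.

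(i) A graph vanishes if some vertex is both an in- and an out-terminal. Indeed, a $w$ vertex involves three different replicas, so at most one of its lines has two active labels.

(ii) At a terminal, the other two lines each carry one active label and a common spectator. The spectator passes through unchanged, while the active label switches between replicas 1 and 2.

(iii) Suppose that a closed strand of active labels visits $2k$ terminals, alternately in and out. It transfers $k$ indices of each $\varepsilon$ tensor to the external legs, by two permutations that differ by a $k$-cycle. It therefore gives the factor $(-1)^{k-1}$. A strand that visits two in-terminals in succession contracts two indices of one $\varepsilon$ tensor and gives zero.

For example, a ring of $2k$ alternating terminals has $m(n-2)$ choices of spectator and two choices of the active replica on a given line. Its value is
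\begin{equation}
(-1)^{k-1}T_2 .
\label{ring}
\end{equation}

We now go through the graphs, named as in Ref.~\cite{GJP}. The one-loop triangle (1a) vanishes by rule (i). The graphs (2b), (2c) and (3e)--(3o) reduce to a point by successive shrinking of bubbles and triangles. At some step the subgraph being shrunk contains $D$, so all of them vanish. The seven remaining graphs are listed in Table~\ref{tab:graphs}.

\begin{table*}
\caption{Vertex graphs through three loops that cannot be reduced by shrinking bubbles and triangles. The $c_G$ are those of Eqs.~(2.6) and (3.11) of Ref.~\cite{GJP}, summed over inequivalent assignments of the external legs. The $W_G$ are derived in the text.}
\label{tab:graphs}
\begin{ruledtabular}
\begin{tabular}{llcc}
$G$ & Description & $c_G$ & $W_G$\\ \hline
(2d) & three leg vertices, each joined to both of two inner vertices & $-1/2$ & $-3T_2$\\
(3p) & (2d) with a bubble on one line & $11/48$ & $-3T_2^2$\\
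(3q) & (2d) with a leg vertex replaced by a triangle & $-3/16$ & $-2T_2T_3$\\
(3r) & (2d) with an inner vertex replaced by a triangle & $\zeta(3)-23/24$ & $-3T_2T_3$\\
(3s) & triangle with one vertex replaced by (2d) & $3\zeta(3)/2-29/16$ & $0$\\
(3t) & cube with one vertex removed & $-1$ & $4T_2$\\
(3u) & four-rung M\"obius ladder with one vertex removed & $1-3\zeta(3)$ & $T_2(2-T_3)$
\end{tabular}
\end{ruledtabular}
\end{table*}

{\it Graph (2d).} If $D$ is an inner vertex, rule (i) gives zero. If it is one of the three leg vertices, the rest is a ring with $k=2$. Thus $W=-3T_2$.

{\it Graphs (3p)--(3s).} In the first three, the inserted bubble or triangle vanishes if it contains $D$, and gives $T_2$ or $T_3$ otherwise. The number of leg vertices left available to $D$ is three, two and three, respectively. In (3s), shrinking the subgraph (2d) leaves a triangle containing $D$, so $W=0$.

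{\it Graph (3t).} Three of the four inner vertices are adjacent to leg vertices, and placing $D$ there gives zero by rule (i). Placing it at the fourth leaves a ring with $k=3$, which gives $T_2$.

If $D$ is a leg vertex, there remain two vertices $U$ and $V$ that are not terminals. They are joined by a bare line and by two paths. Read from $U$, both paths meet terminals in the order (in, out). By rule (ii), there are two cases for the label that the two paths share at $U$.

(a) It is a spectator. The bare line then carries two active labels, and each path closes into its own strand with $k=1$. The sum over labels gives $2m(n-2)=T_2$.

(b) It is active. The bare line then carries two spectators from different replicas, and one active strand visits all four terminals. The sum gives $2m^2(n-2)(n-3)=T_2y$, times the factor of rule (iii).

In (3t) the strand of case (b) visits the two in-terminals in succession and vanishes. Each of the three leg vertices therefore gives $T_2$, and $W=4T_2$.

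{\it Graph (3u).} Let the leg vertices be $I,J,K$ and the inner ones $P,P',U,V$. The lines are $IP$, $IP'$, $JP$, $JU$, $KP'$, $KV$, $PV$, $P'U$ and $UV$. Every inner vertex is adjacent to a leg vertex, so $D$ must be at $I$, $J$ or $K$.

With $D$ at $J$, all three neighbors of the nonterminal vertex $V$ are terminals. By rule (ii), each pair among the three labels at $V$ would have to contain exactly one active label, which is impossible. The same argument excludes $K$.

With $D$ at $I$, the vertices $U$ and $V$ are joined by a bare line and by the paths $UJPV$ and $UP'KV$, of types (out, in) and (in, out). Case (a) gives $T_2$. In case (b) the strand now alternates and gives $-T_2y$. Hence $W=T_2(1-y)=T_2(2-T_3)$.

Summing the entries of Table~\ref{tab:graphs}, we obtain
\begin{equation}
\delta=\frac32T_2u^2+T_2\Big(\frac94T_3-\frac{11}{16}T_2-2-6\zeta\Big)u^3+O(u^4),
\end{equation}
where $\zeta\equiv\zeta(3)$. For $m=3$ and $n=0$ we have $T_2=-12$ and $T_3=-8$, so that
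\begin{equation}
\delta=-18u^2+(141+72\zeta)u^3+O(u^4).
\label{deltau}
\end{equation}

The matching of coefficients to graphs can be checked against Ref.~\cite{Gracey}. The sum $c_{3q}+c_{3r}+c_{3s}=5\zeta/2-71/24$ equals the coefficient of $T_3T_5$ in Eq.~(\ref{b3}) below. The combination $(2c_{3s}+c_{3u})/3=-7/8$ reproduces the $T_2T_5$ term of the mass anomalous dimension, including the absence of $\zeta$ from it.

\subsection{B. The fixed point and the exponents}

In our normalization, the results of Refs.~\cite{Bonfim,Gracey} read $d\ln g/d\ln\mu=-\epsilon/2+\sum_kb_ku^k$ and $\eta_{SG}=\sum_ke_ku^{*k}$, with
\begin{align}
4b_1&=T_2-4T_3,\nonumber\\
144b_2&=-11T_2^2+66T_2T_3-108T_3^2-72T_5,\nonumber\\
20736b_3&=821T_2^3-6078T_2^2T_3+12564T_2T_3^2\nonumber\\
&\quad+11664T_3^3+(9288-2592\zeta)T_2T_5\nonumber\\
&\quad+(51840\zeta-61344)T_3T_5\nonumber\\
&\quad+20736\{(1-3\zeta)T_{72}-T_{71}\},\label{b3}\\
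6e_1&=T_2,\qquad 216e_2=T_2(24T_3-11T_2),\nonumber\\
31104e_3&=T_2\{821T_2^2-3222T_2T_3+3060T_3^2\nonumber\\
&\qquad+(4536-2592\zeta)T_5\}.
\end{align}
Here $T_5w$, $T_{71}w$ and $T_{72}w$ are the contractions of the graphs (2d), (3t) and (3u) with $w$ at every vertex. Since Refs.~\cite{Green} and \cite{YMA} differ at third order, we evaluate these constants independently.

Let ${\cal K}_{ij,i'j'}=w_{ii'l}w_{jj'l}$ add a rung to a pair of lines, and let $\Sigma$ interchange the two lines. Closing the three graphs with one more vertex turns them into closed ladders. With $\Theta=w_{ijk}w_{ijk}=m^3n(n-1)(n-2)$, we have
\begin{gather}
\Theta T_5={\rm Tr}\,{\cal K}^3\Sigma,\nonumber\\
\Theta T_{71}={\rm Tr}\,{\cal K}^4,\qquad \Theta T_{72}={\rm Tr}\,{\cal K}^4\Sigma .
\end{gather}

The operator ${\cal K}$ either exchanges a label of one line with a label of the other, or replaces a shared label by one from a replica not yet present. It therefore conserves the set of unshared labels, and each sector is elementary.
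\begin{itemize}
\item For four labels in four replicas, ${\cal K}$ is the adjacency matrix of an octahedron. For four labels in three replicas it is a single exchange, and in two replicas it is zero.
\item For two labels, ${\cal K}$ moves the shared label on a complete multipartite graph. It also contains the term $\Sigma$ if the two labels lie in different replicas.
\item For no unshared label, ${\cal K}$ acts on functions of the replica pair as $m$ times the adjacency matrix of the Johnson graph $J(n,2)$. On functions with zero sum over one spin index and constant in the other, it acts as $m$ times that of the complete graph on $n-1$ points. It annihilates the remaining functions.
\end{itemize}

\begin{table*}
\caption{Sectors of ${\cal K}$ and their contributions to the invariants. Different letters denote different replicas, while $A$ and $A'$ lie in the same replica. Multiplicities are in square brackets, and zero eigenvalues are omitted.}
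\label{tab:K}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lcclccc}
Labels & Number & $\Sigma$ & Eigenvalues & $T_5$ & $T_{71}$ & $T_{72}$\\ \hline
$ABCE$ & $\Theta y/24$ & $1$ & $4$, $-2\,[2]$ & $2y$ & $12y$ & $12y$\\
$AA'BC$ & $\Theta(m-1)/4$ & $\pm1$ & $1$, $-1$ & $0$ & $m-1$ & $0$\\
$AB$ & $m^2n(n-1)/2$ & $\pm1$ & $\Sigma+y$, $\Sigma-m\,[n-3]$, & $3y+1$ & $y^3-my^2+(m^2+6)y+1$ & $4y(y-m)$\\
 & & & $\Sigma\,[(n-2)(m-1)]$ & & & \\
$AA'$ & $nm(m-1)/2$ & $\pm1$ & $y+m$, $-m\,[n-2]$ & $0$ & $(m-1)(y^2+my+m^2)$ & $0$\\
none & $1$ & $1$ & $2(y+m)$, $y-m\,[n-1]$, & $y+1$ & $y^2+(m+7)y+m^2+2m$ & as for $T_{71}$\\
 & & & $-2m\,[n(n-3)/2]$, $y+m\,[n(m-1)]$, & & & \\
 & & & $-m\,[n(n-2)(m-1)]$ & & &
\end{tabular}
\end{ruledtabular}
\end{table*}

The spectra are collected in Table~\ref{tab:K}. Summing its columns gives
\begin{align}
T_5&=6y+2,\nonumber\\
T_{71}&=y^3+(2m^2+25)y+m^3+3m,\\
T_{72}&=5y^2+(19-3m)y+m^2+2m.\nonumber
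\end{align}
As a check, for $m=1$ and $n=3$ the three traces must count the proper three-colorings of the edges of the closed graphs. The formulas give the correct numbers $12$, $24$ and $18$.

For the Heisenberg SG, $T_5=-52$, $T_{71}=-1080$ and $T_{72}=330$. Then
\begin{align}
(b_1,b_2,b_3)&=(5,\ 11,\ -\tfrac{101}4-28\zeta),\nonumber\\
(e_1,e_2,e_3)&=(-2,\ \tfrac{10}3,\ \tfrac{535}6-52\zeta),
\end{align}
and, up to terms of order $\epsilon^4$,
\begin{align}
u^*&=\frac{\epsilon}{10}-\frac{11}{500}\epsilon^2+\frac{1473+560\zeta}{10^5}\epsilon^3,\\
\eta_{SG}&=-\frac\epsilon5+\frac{29}{375}\epsilon^2+\frac{563-790\zeta}{12500}\epsilon^3,\label{etaSG}\\
\delta&=-\frac9{50}\epsilon^2+\frac{1101+360\zeta}{5000}\epsilon^3 .\label{deltaeps}
\end{align}
The last series does not depend on $T_{71}$ or $T_{72}$.

Equations (\ref{dims}) and (\ref{deltadef}) give
\begin{equation}
\eta_{CG}=2(d-2)+3\eta_{SG}+2\delta ,
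\label{relation}
\end{equation}
and we arrive at our main result,
\begin{align}
\eta_{CG}&=8-\frac{13}5\epsilon-\frac{16}{125}\epsilon^2\nonumber\\
&\quad+\frac{3597-285\zeta(3)}{6250}\epsilon^3+O(\epsilon^4).
\label{main}
\end{align}
The mean-field relation $\beta_{CG}=3\beta_{SG}$ survives at one loop and fails at two loops. Since $\delta<0$, the critical CG correlation function decays more slowly than the cube of the SG one.

\subsection{C. Four dimensions}

The series (\ref{etaSG}) and (\ref{deltaeps}) both alternate in sign. Their $[2/1]$ Pad\'e approximants,
\begin{equation}
\eta_{SG}\simeq-\frac\epsilon5+\frac{0.0773\,\epsilon^2}{1+0.400\,\epsilon},\quad
\delta\simeq-\frac{0.18\,\epsilon^2}{1+1.704\,\epsilon},
\label{pade}
\end{equation}
have no poles at positive $\epsilon$. In 4D they give $\delta\simeq-0.16$ and
\begin{equation}
\eta_{SG}\simeq-0.23,\quad \eta_{CG}\simeq3.0,\quad \beta_{CG}/\beta_{SG}\simeq2.8 .
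\end{equation}
Both anomalous dimensions lie within the error bars of Ref.~\cite{KN}. If we instead insert the measured $\eta_{SG}=-0.3(1)$ into Eq.~(\ref{relation}), only the small term $\delta$ has to be extrapolated. The result is $\eta_{CG}=2.8(3)$, where the error is that of the MC input alone.

The extrapolation has a systematic error that we cannot bound. Equation (\ref{main}) cut at first or second order gives $2.8$ or $2.3$. Its $[2/1]$ and $[1/2]$ approximants give $2.7$ and $4.0$. We prefer Eq.~(\ref{pade}) to these two, because the $\epsilon^2$ terms of $3\eta_{SG}$ and $2\delta$ largely cancel in the sum. As a further caution, the mass anomalous dimension of Ref.~\cite{Gracey} yields $1/\nu=2-\epsilon+1.087\epsilon^2-1.159\epsilon^3$. Its $[2/1]$ approximant gives $\nu\simeq0.72$, below the MC value $1.0(1)$.

All these estimates of $\eta_{CG}$ exceed 2. They imply $\gamma_{CG}=(2-\eta_{CG})\nu<0$, that is, a CG susceptibility that is {\it finite} at the 4D transition.

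This changes the finite-size scaling. The form $q^{(2)}_{CG}\propto L^{-(d-2+\eta_{CG})}$ at $T_g$, used in Ref.~\cite{KN}, violates the exact bound (\ref{bound}) at large $L$ whenever $\eta_{CG}>2$. Such a fit converges to $\min(\eta_{CG},2)$. The regular short-distance part $B>0$ of the structure factor has to be kept:
\begin{equation}
{\cal S}(k)\simeq B+O(k^2)+L^{2-\eta_{CG}}F(kL,z),\quad z=tL^{1/\nu}.
\end{equation}
Put $\Phi(z)=F(0,z)-F(2\pi,z)$. For $2<\eta_{CG}<4$ and fixed $z$, it follows that
\begin{align}
{\cal S}(0)-{\cal S}(k_{\rm m})&\simeq L^{2-\eta_{CG}}\Phi(z),\label{diff}\\
\frac{\xi_{CG}}L&\simeq\frac{L^{1-\eta_{CG}/2}}{2\pi}\sqrt{\frac{\Phi(z)}B}.\label{xiL}
\end{align}
The difference (\ref{diff}) is thus the quantity from which $\eta_{CG}$ can be measured. The ratio $\xi_{CG}/L$ has no nonzero universal value at $T_g$, and in 4D it should fall roughly as $L^{-1/2}$. This is a property of the definition (\ref{xi}); the decay length in Eq.~(\ref{corr}) still diverges with the exponent $\nu$.

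The curves of $\xi_{CG}/L$ for sizes $L$ and $sL$, with $s>1$, nevertheless cross. By Eq.~(\ref{xiL}) they do so when
\begin{equation}
s^{2-\eta_{CG}}\,\Phi(s^{1/\nu}z)/\Phi(z)=1 .
\end{equation}
The left side is less than unity at $z=0$. For $z\to-\infty$, CG order requires $\Phi\propto|z|^{2\nu\Delta_\chi}$, so the left side tends to $s^d>1$. There is therefore a root at negative $z$, and
\begin{equation}
T_{cross}(L;s)\simeq T_g-c_sL^{-1/\nu},\qquad c_s>0 .
\label{cross}
\end{equation}
Asymptotically these crossings approach $T_g$ from below, with the exponent $1/\nu$ in place of the $\omega+1/\nu$ assumed in Ref.~\cite{KN}. Ordinary corrections to scaling may mask this behavior at $L\le20$.

\section{VI. Summary and discussion}

We have treated the chiral overlap of the Heisenberg SG as a composite operator of the replica field theory. At the SG fixed point, the agreement of the two transition temperatures and of the two correlation-length exponents seen in Ref.~\cite{KN} is exact to all orders in $\epsilon$. The chirality has one independent exponent, given through three loops by Eq.~(\ref{main}). Its extrapolated value in 4D is $\eta_{CG}\simeq3.0$, and Eqs.~(\ref{diff}), (\ref{xiL}) and (\ref{cross}) allow a direct test.

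These results are not a proof about the 4D lattice model. In particular, perturbation theory cannot exclude a separate CG transition that preempts the flow to the fixed point. Likewise, the instability (\ref{unstable}) of the one-step state is established only at leading order in $\epsilon$. In any dimension, however, a negative $g_{CG}$ at finite size is not by itself evidence of RSB. One would have to show that the dip keeps a nonzero depth as $L\to\infty$.

Reference \cite{KN} argued from the analogy with long-range chains that 4D is close to a marginal dimension. Our calculation identifies a definite borderline nearby. According to Eqs.~(\ref{relation}) and (\ref{pade}), $\eta_{CG}$ falls from about $5.4$ in 5D to $2$ at $d^*\simeq3.6$. Below $d^*$ the CG susceptibility diverges even at a single transition. Whether decoupling also sets in near $d^*$ is not decided here.

Finally, the same approximants give $\eta_{SG}\simeq-0.3$ and $\eta_{CG}\simeq0.6$ in 3D. The latter is close to the measured values $0.6(2)$ \cite{VK09} and $0.49(10)$ \cite{Ogawa}, which were attributed to a decoupled CG transition. Agreement at $\epsilon=3$ may be accidental. It nevertheless suggests that a chiral exponent of this size is also compatible with a single transition, so that the case for decoupling in 3D should rest on the separation of the transition temperatures.

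\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{Kawamura92} H. Kawamura, Phys. Rev. Lett. {\bf 68}, 3785 (1992).
\bibitem{VK09} D. X. Viet and H. Kawamura, Phys. Rev. B {\bf 80}, 064418 (2009); arXiv:0904.3699.
\bibitem{Ogawa} T. Ogawa, K. Uematsu and H. Kawamura, Phys. Rev. B {\bf 101}, 014434 (2020); arXiv:1912.02502.
\bibitem{LeeYoung} L. W. Lee and A. P. Young, Phys. Rev. Lett. {\bf 90}, 227203 (2003).
\bibitem{Fernandez} L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon and A. P. Young, Phys. Rev. B {\bf 80}, 024422 (2009).
\bibitem{Coluzzi} B. Coluzzi, J. Phys. A {\bf 28}, 747 (1995); arXiv:cond-mat/9410053.
\bibitem{IK03} D. Imagawa and H. Kawamura, Phys. Rev. B {\bf 67}, 224412 (2003); arXiv:cond-mat/0211323.
\bibitem{KN} H. Kawamura and S. Nishikawa, {\it Ordering of the Heisenberg spin glass in four dimensions}, arXiv:1204.4020 (2012).
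\bibitem{HLC} A. B. Harris, T. C. Lubensky and J.-H. Chen, Phys. Rev. Lett. {\bf 36}, 415 (1976).
\bibitem{Green} J. E. Green, J. Phys. A {\bf 18}, L43 (1985).
\bibitem{YMA} J. Yeo, M. A. Moore and T. Aspelmeier, J. Phys. A {\bf 38}, 4027 (2005); arXiv:cond-mat/0501428.
\bibitem{five} {\it Five-loop renormalization of the tensor $\varphi^3$ model}, arXiv:2612.42102.
\bibitem{Kawamura88} H. Kawamura, Phys. Rev. B {\bf 38}, 4916 (1988).
\bibitem{Bonfim} O. F. de Alcantara Bonfim, J. E. Kirkham and A. J. McKane, J. Phys. A {\bf 13}, L247 (1980); {\bf 14}, 2391 (1981).
\bibitem{Gracey} J. A. Gracey, Phys. Rev. D {\bf 92}, 025012 (2015); arXiv:1506.03357, Eqs.~(3.1), (3.2) and (3.4). That paper uses $d=6-2\epsilon$, the opposite sign of $g^2$, and a beta function smaller by a factor of two.
\bibitem{GJP} J. A. Gracey, I. Jack and C. Poole, J. High Energy Phys. 01 (2016) 174; arXiv:1507.02174.
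\bibitem{GKS} D. J. Gross, I. Kanter and H. Sompolinsky, Phys. Rev. Lett. {\bf 55}, 304 (1985).
\end{thebibliography}

\end{document}
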